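\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\bT}{\mathbf T}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ker}{\mathrm{Ker}\,}
\newcommand{\Img}{\mathrm{Im}\,}

\begin{document}
\title{Rigidity of resolvents and multi-point correlation functions of
Drinfeld--Sokolov hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}
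\maketitle

\begin{abstract}
We give a short proof of the Bertola--Dubrovin--Yang formula, which expresses the
logarithmic derivatives of a Drinfeld--Sokolov tau-function through resolvents. The
proof rests on one application of Cramer's rule, showing that a resolvent which
vanishes at the zero potential vanishes identically. The same fact gives a short proof
of the topological ODE, in every Drinfeld--Sokolov gauge.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The Drinfeld--Sokolov hierarchy of a simple Lie algebra}

Let $\g$ be a complex simple Lie algebra of rank $n$. Write $h$ and $h^\vee$ for its
Coxeter and dual Coxeter numbers, $1=m_1\le\dots\le m_n=h-1$ for its exponents, and put
\[
(x|y)=\frac1{2h^\vee}\tr(\ad_x\ad_y),\qquad \eta_{ab}=\delta_{a+b,n+1}.
\]
Recall that $m_a+m_{n+1-a}=h$. The eigenspaces of the Weyl co-vector $\rho^\vee$ give
a gradation $\g=\bigoplus_{|j|<h}\g^j$. Set $\fb=\g^{\le0}$ and $\fn=\g^{<0}$. Let
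$I_+\in\g^1$ be the sum of the simple root vectors and $E=E_{-\theta}\in\g^{1-h}$ the
lowest root vector, normalized as in \cite{BDY}, and put
\[
\Lambda=I_++\lambda E .
\]
The \emph{principal degree} on $\g((\lambda^{-1}))$ is the eigenvalue of
$h\lambda\p_\lambda+\ad_{\rho^\vee}$.

The definition of the hierarchy relies on the following classical facts
\cite{Kostant,Kac}. The map $\ad_{I_+}$ is injective on $\fb$, and
\begin{equation}\label{split}
\g((\lambda^{-1}))=\Ker\ad_\Lambda\oplus\Img\ad_\Lambda .
\end{equation}
The kernel is abelian. It has a basis over $\C((\lambda^{-1}))$ of the form
\begin{equation}\label{basis}
\Lambda_{m_a}=L_a+\lambda K_a,\quad L_a\in\g^{m_a},\ K_a\in\g^{m_a-h},\qquad
\Lambda_{m_1}=\Lambda,\qquad (\Lambda_{m_a}|\Lambda_{m_b})=h\eta_{ab}\lambda .
\end{equation}

Fix a \emph{Drinfeld--Sokolov (DS) gauge}, that is, a graded subspace $\V$ with
$\fb=\V\oplus[I_+,\fn]$. Consider the Lax operator
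\[
\cL=\p+\Lambda+q,\qquad \p=\p_x,\quad q\in\V .
\]
(Our $q$ and $R_a$ are the $q^{\rm can}$ and $R_a^{\rm can}$ of \cite{BDY}.) Let $\A$ be
the ring of polynomials in the coordinates of $q,q_x,q_{xx},\dots$, and let $f|_0$ be
the constant term of $f\in\A$. Note that $(\p f)|_0=0$ and that $\Ker\p=\C$. The
\emph{extended degree} is obtained from the principal one by giving degree $1$ to $\p$
and degree $j+1$ to the coordinates of $q$ along $\g^{-j}$.

\begin{definition}
A \emph{resolvent} is a series $X\in(\A\otimes\g)((\lambda^{-1}))$ such that
$[\cL,X]=\p X+[\Lambda+q,X]=0$. The \emph{basic resolvent} $R_a$ is the resolvent,
homogeneous of extended degree $m_a$, which equals $\Lambda_{m_a}$ up to terms of lower
principal degree.
\end{definition}

The generators of $\A$ have positive degree, and $\lambda^2\g$ lies in degrees greater
than $h$. Hence
\begin{equation}\label{Rzero}
R_a|_0=\Lambda_{m_a},\qquad R_a=O(\lambda).
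\end{equation}
The further normalization $(R_a|R_b)=h\eta_{ab}\lambda$ imposed in \cite{BDY} is
automatic, because $\p(R_a|R_b)=0$.

The \emph{DS hierarchy} is the system
\begin{equation}\label{DS}
\frac{\p q}{\p T^a_k}=[A_{a,k},\cL],\qquad
A_{a,k}=(\lambda^kR_a)_++\nu_{a,k},\qquad a=1,\dots,n,\quad k\ge0 .
\end{equation}
Here $(\cdot)_+$ is the polynomial part in $\lambda$, and $\nu_{a,k}\in\A\otimes\fn$ is
the infinitesimal gauge transformation that makes the right-hand side $\V$-valued; see
\cite[Section~2.6]{BDY}. Let $D_{a,k}$ be the derivation of $\A$ that commutes with $\p$
and sends $q$ to $[A_{a,k},\cL]$. On a solution it acts as $\p/\p T^a_k$.

\begin{lemma}[\cite{DS}]\label{exist}
The $R_a$ and the $\nu_{a,k}$ exist and are unique. Moreover, $D_{1,0}=-\p$.
\end{lemma}

Accordingly, $x$ is identified with $-T^1_0$.

\subsection{Tau-function}

Following \cite{BDY}, define the two-point functions $\Omega_{a,k;b,\ell}$ by
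\begin{equation}\label{Omega}
\Omega_{ab}(\lambda,\mu)=\sum_{k,\ell\ge0}
\frac{\Omega_{a,k;b,\ell}}{\lambda^{k+1}\mu^{\ell+1}}
=\frac{(R_a(\lambda)|R_b(\mu))-\eta_{ab}(m_a\lambda+m_b\mu)}{(\lambda-\mu)^2}.
\end{equation}
Identities with denominators like $\lambda-\mu$ are understood after clearing these
denominators.

\begin{lemma}[\cite{BDY}]\label{tau}
Formula \eqref{Omega} defines elements $\Omega_{a,k;b,\ell}\in\A$. For every solution
$q(\bT)$ of \eqref{DS} there is a function $\tau(\bT)$, called a \emph{tau-function} of
the solution, such that
\begin{equation}\label{taudef}
\frac{\p^2\log\tau}{\p T^a_k\,\p T^b_\ell}=\Omega_{a,k;b,\ell}.
\end{equation}
\end{lemma}

Lemmas \ref{exist} and \ref{tau} are needed so that the theorems below make sense. Both
are proved in Section~\ref{s-exist}.

\subsection{Main results}

Put $\nabla_a(\lambda)=\sum_{k\ge0}\lambda^{-k-1}D_{a,k}$ and
$B(x_1,\dots,x_N)=\tr(\ad_{x_1}\cdots\ad_{x_N})$. The generating series of the
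$N$-point correlation functions of $\tau$ is
\[
F_{a_1,\dots,a_N}(\lambda_1,\dots,\lambda_N)=\sum_{k_1,\dots,k_N\ge0}
\frac{\p^N\log\tau}{\p T^{a_1}_{k_1}\cdots\p T^{a_N}_{k_N}}\,
\prod_{j=1}^N\lambda_j^{-k_j-1}.
\]
Our purpose is to give a simple proof of the main theorem of Bertola, Dubrovin and Yang.

\begin{theorem}[{\cite[Theorem 1.3.1]{BDY}}]\label{main}
Let $\tau$ be a tau-function of any solution of the DS hierarchy. For every $N\ge2$,
\begin{equation}\label{formula}
\begin{split}
F_{a_1,\dots,a_N}(\lambda_1,\dots,\lambda_N)={}&-\frac1{2Nh^\vee}\sum_{s\in S_N}
\frac{B\bigl(R_{a_{s_1}}(\lambda_{s_1}),\dots,R_{a_{s_N}}(\lambda_{s_N})\bigr)}
{\prod_{j=1}^N(\lambda_{s_j}-\lambda_{s_{j+1}})}\\
&-\delta_{N2}\,\eta_{a_1a_2}
\frac{m_{a_1}\lambda_1+m_{a_2}\lambda_2}{(\lambda_1-\lambda_2)^2},
\end{split}
\end{equation}
where $s_{N+1}=s_1$. This series belongs to
$\A[[\lambda_1^{-1},\dots,\lambda_N^{-1}]]$.
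\end{theorem}

\paragraph{The partition function.}
The method also gives the second theorem of \cite{BDY}. Rescale the times by
\[
\frac{\p}{\p t^a_k}=c_{a,k}\frac{\p}{\p T^a_k},\qquad
c_{a,k}=\frac{(-1)^k}{\sqrt{-h}^{\,m_a+hk+1}\,(m_a/h)_{k+1}},
\]
where $(y)_\ell=y(y+1)\cdots(y+\ell-1)$, and put $\kappa=\sqrt{-h}^{\,-h}$.

\begin{theorem}[{cf.\ \cite[Theorem 1.3.2]{BDY}}]\label{topo}
Let $Z$ be a tau-function of the DS hierarchy satisfying the string equation
\begin{equation}\label{string}
\sum_{a,k}t^a_{k+1}\frac{\p Z}{\p t^a_k}
+\frac12\sum_{a,b}\eta_{ab}t^a_0t^b_0\,Z=\frac{\p Z}{\p t^1_0}.
\end{equation}
Then, for the corresponding solution, the series
$M_a(\lambda)=\lambda^{-m_a/h}R_a(\lambda)|_{\mathbf t=0}$ satisfy the topological ODE
$dM_a/d\lambda=\kappa\,[M_a,\Lambda]$.
\end{theorem}

In \cite{BDY} this is stated for the lowest weight gauge. Here $\V$ is any DS gauge.

\subsection{Relation to earlier proofs}

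For $\g=sl_2$, formula \eqref{formula} goes back to \cite{BDY1}, and a more direct proof
in that case is given in \cite{DYZ}. Cyclic sums of this kind appear earlier in
\cite{BE}. The general case is proved in \cite{BDY} and is extended to all affine
Kac--Moody algebras in \cite{DVY}.

Both \cite{BDY} and \cite{DVY} are built on the Drinfeld--Sokolov dressing. In
\cite{BDY} one conjugates $\cL$ into $\p+\Ker\ad_\Lambda$ and classifies its resolvents.
One then conjugates the flows as well and splits them according to \eqref{split}, in
order to learn how the resolvents evolve. An induction on $N$ proves \eqref{formula}
for an auxiliary hierarchy with $q\in\fb$, and gauge invariance carries the result over
to \eqref{DS}.

We replace the steps preceding the induction by two short lemmas and work with
\eqref{DS} directly, so the last step disappears. The first lemma says that a resolvent
is determined by its constant term. This principle is classical \cite{DS,Dickey}, but
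the proofs known to us use the semisimplicity of $\Lambda$. Our observation is that it
holds for \emph{every} matrix polynomial $\Lambda$, by Cramer's rule over
$\C[\p,\lambda]$. As a result, the proof of Theorem~\ref{main} in Section~\ref{s-main}
uses no dressing, no splitting \eqref{split} and no change of gauge. The dressing
appears only in the standard construction of $R_a$, recalled in Section~\ref{s-exist}.

The induction on $N$ is not new. It is that of \cite{BDY1,BDY}, carried out one cycle at
a time, in the manner of the insertion operator of Berg\`ere, Borot and Eynard
\cite[Section~2.5]{BBE}.

\paragraph{Organization of the paper.}
Section~\ref{s-main} contains the proof of Theorem~\ref{main}. Section~\ref{s-exist}
checks that the objects in its statement exist. Section~\ref{s-topo}, on which nothing
else depends, proves Theorem~\ref{topo}.

\section{Proof of Theorem \ref{main}}\label{s-main}

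\subsection{Rigidity lemma}

In the next lemma $\V$ may be any subspace of $\g$.

\begin{lemma}[rigidity]\label{rigid}
If $X$ is a resolvent and $X|_0=0$, then $X=0$.
\end{lemma}

\begin{proof}
Suppose $X\ne0$. Let $Y\neq0$ be its homogeneous part of lowest degree as a polynomial
in $q,q_x,\dots$; this degree is positive. The operators $\p$ and $\ad_\Lambda$ preserve
the polynomial degree and $\ad_q$ raises it, so
\[
(\p+\ad_\Lambda)\,Y=0 .
\]
In a basis of $\g$, the operator $\p+\ad_\Lambda$ is a square matrix over the
commutative ring $\C[\p,\lambda]$. Multiplying by its adjugate gives
$\chi(\p,\lambda)Y=0$, where $\chi(z,\lambda)=\det(z+\ad_\Lambda)$ is monic in $z$ and
hence nonzero. Taking leading coefficients in $\lambda$, we get $p(\p)y=0$ for a nonzero
$p\in\C[z]$ and a nonconstant $y\in\A$. This is impossible: each application of $\p$
raises by one the order of the highest derivative of $q$ that occurs, so
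$y,\p y,\p^2y,\dots$ are linearly independent.
\end{proof}

\subsection{Evolution of resolvents}

\begin{lemma}\label{evol}
There is a series $C_a(\lambda)$, independent of $b$ and $\mu$, such that
\begin{equation}\label{nablaR}
\nabla_a(\lambda)R_b(\mu)=
\Bigl[\frac{R_a(\lambda)}{\lambda-\mu}+C_a(\lambda),\,R_b(\mu)\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
Write $D,A,\nu$ for $D_{a,k},A_{a,k},\nu_{a,k}$. By \eqref{Rzero} and $[\fn,E]=0$, the
constant term of $Dq=[A,\cL]$ is $[\nu|_0,I_+]$. It lies in $\V\cap[I_+,\fn]=0$.
Therefore $(Df)|_0=0$ for all $f\in\A$, and $\nu|_0=0$.

The equation $Dq=[A,\cL]$ says that $D-\ad_A$ commutes with $\ad_\cL$. Hence
$DR_b-[A,R_b]$ is a resolvent. Its constant term is
$-[\lambda^k\Lambda_{m_a},\Lambda_{m_b}]=0$, so $DR_b=[A,R_b]$ by Lemma~\ref{rigid}.

Summing over $k$ gives $\nabla_a(\lambda)R_b(\mu)=[V,R_b(\mu)]$ with
$V=\sum_{k\geq0}\lambda^{-k-1}A_{a,k}(\mu)$. Write
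$R_a(\lambda)=\sum_{i\le1}R_{a,i}\lambda^i$. For $j\ge1$, the coefficient of $\mu^j$ in
$V$ is
\[
\sum_{k\ge0}R_{a,j-k}\,\lambda^{-k-1}=\lambda^{-j-1}R_a(\lambda).
\]
So $V$ differs from
$\sum_{j\ge0}\mu^j\lambda^{-j-1}R_a(\lambda)=R_a(\lambda)/(\lambda-\mu)$ by a term
independent of $\mu$.
\end{proof}

\subsection{Inserting a point into a cycle}

\begin{proof}[Proof of Theorem \ref{main}]
Put $X_j=\ad_{R_{a_j}(\lambda_j)}$ and $\nabla_j=\nabla_{a_j}(\lambda_j)$. The weight
\[
W(i_1,\dots,i_N)=\frac{\tr(X_{i_1}\cdots X_{i_N})}
{(\lambda_{i_1}-\lambda_{i_2})(\lambda_{i_2}-\lambda_{i_3})\cdots
(\lambda_{i_N}-\lambda_{i_1})}
\]
depends only on the cyclic order of the labels. Take a new label $0$. By
\eqref{nablaR}, $\nabla_0X_j=V_jX_j-X_jV_j$ with
$V_j=X_0/(\lambda_0-\lambda_j)+\ad_{C_{a_0}(\lambda_0)}$. Thus, applied to
$\tr(X_1\cdots X_N)$, the derivation $\nabla_0$ puts into the gap between $X_j$ and
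$X_{j+1}$ (indices modulo $N$) the factor
\[
V_{j+1}-V_j=\frac{\lambda_j-\lambda_{j+1}}
{(\lambda_j-\lambda_0)(\lambda_0-\lambda_{j+1})}\,X_0 ,
\]
and sums over the gaps. In other words,
\begin{equation}\label{insert}
\nabla_0W(1,\dots,N)=\sum_{j=1}^NW(1,\dots,j,0,j+1,\dots,N).
\end{equation}

Let $G_N=\frac1N\sum_{s\in S_N}W(s_1,\dots,s_N)$ be the sum of the weights of all cyclic
orders of $1,\dots,N$. Every cyclic order of $N+1$ labels arises exactly once by
inserting the last label into a cyclic order of the others. So \eqref{insert} gives
$\nabla_{N+1}G_N=G_{N+1}$. By \eqref{Omega}, $\Omega_{a_1a_2}(\lambda_1,\lambda_2)$
equals $-G_2/2h^\vee$ plus the last term of \eqref{formula}, which does not depend on
$q$. This is the case $N=2$, and it follows that
\begin{equation}\label{abstract}
\nabla_N\cdots\nabla_3\,\Omega_{a_1a_2}(\lambda_1,\lambda_2)=-\frac{G_N}{2h^\vee},
\qquad N\ge3 .
\end{equation}
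The left-hand side lies in $\A[[\lambda_1^{-1},\dots,\lambda_N^{-1}]]$. On a solution it
equals $F_{a_1,\dots,a_N}$ by \eqref{taudef}.
\end{proof}

\begin{remark}
The same proof works with $\ad$ replaced by any nontrivial finite-dimensional
representation $\pi$, and $2h^\vee$ by the constant $c$ with
$\tr\,\pi(x)\pi(y)=c\,(x|y)$; cf.\ \cite[Proposition~2.7.2]{BDY}. It also works for the
pre-DS hierarchy of \cite{BDY}, which is \eqref{DS} with $q\in\fb$ and $\nu_{a,k}=0$.
\end{remark}

\begin{remark}
In \cite{BDY} the tau-function is first defined for the pre-DS hierarchy. The two
definitions agree. Indeed, let $e^{\ad_S}$ bring $\cL$ with $q\in\fb$ to the gauge $\V$,
with $S$ an $\fn$-valued differential polynomial and $S|_0=0$. Let $\widetilde R_a$ be
the basic resolvents of $e^{\ad_S}\cL$. Then $R_a=e^{-\ad_S}\widetilde R_a$ by
Lemma~\ref{rigid}, so \eqref{Omega} is unchanged.
\end{remark}

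\section{Existence of resolvents and tau-functions}\label{s-exist}

\subsection{Proof of Lemma \ref{exist}}

Uniqueness of $R_a$ follows from \eqref{Rzero} and Lemma~\ref{rigid}. Existence is the
argument of \cite{DS}. For $j=0,1,2,\dots$ in turn, use \eqref{split} to write the term
of principal degree $-j$ in the operator as $H_j+[\Lambda,U_j]$, with $H_j$ in the
kernel and $U_j$ in the image, and apply $e^{\ad_{U_j}}$. Since $U_j$ has principal
degree $-j-1$, this replaces the term by $H_j$ and otherwise changes only lower terms.
The infinite composition $\Phi$ takes $\cL$ to $\p+\Lambda+\sum_j H_j$, which commutes
with $\Lambda_{m_a}$. Each $U_j$ has extended degree $0$, so
$R_a=\Phi^{-1}(\Lambda_{m_a})$ is as required.

Next, $[(\lambda^kR_a)_+,\cL]=[\cL,\lambda^kR_a-(\lambda^kR_a)_+]$ is both polynomial in
$\lambda$ and $O(1)$. It therefore equals $[E,R_{a,-k-1}]\in\A\otimes\fb$. For
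$\nu\in\A\otimes\fn$, the $\g^{-j}$-component of $[\nu,\cL]$ is $[\nu^{-j-1},I_+]$ plus
terms involving only the components $\nu^{-1},\dots,\nu^{-j}$. So the condition that
\eqref{DS} be $\V$-valued determines $\nu^{-1},\nu^{-2},\dots$ successively and uniquely.

Finally, let $R_1^0$ and $q^0$ be the parts of $R_1$ and $q$ of principal degree $0$.
The degree $1$ part of $[\cL,R_1]=0$ reads $[\Lambda,R_1^0-q^0]=0$, so $R_1^0=q^0$.
Hence $(R_1)_+-\Lambda-q\in\A\otimes\fn$. Since $[\Lambda+q,\cL]=-q_x$ is $\V$-valued,
uniqueness gives $A_{1,0}=\Lambda+q$ and $D_{1,0}=-\p$. \qed

\subsection{Proof of Lemma \ref{tau}}

Homogeneity of $\Lambda_{m_a}$ means that
\begin{equation}\label{euler}
m_a\Lambda_{m_a}=h\lambda K_a+[\rho^\vee,\Lambda_{m_a}].
\end{equation}
As in \cite{DVY}, pair this with $\Lambda_{m_b}$. The last term drops out by invariance,
and \eqref{basis} gives
\begin{equation}\label{KL}
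(K_a|\Lambda_{m_b})=m_a\eta_{ab}.
\end{equation}
Since $\Lambda_{m_a}(\lambda)=\Lambda_{m_a}(\mu)+(\lambda-\mu)K_a$, we get
$(\Lambda_{m_a}(\lambda)|\Lambda_{m_b}(\mu))=\eta_{ab}(m_a\lambda+m_b\mu)$. So the
right-hand side $\Omega$ of \eqref{Omega}, expanded for $|\mu|<|\lambda|$, satisfies
$\Omega|_0=0$. It is therefore enough to show that
$\p\Omega\in\lambda^{-1}\mu^{-1}\A[[\lambda^{-1},\mu^{-1}]]$.

From $\p R_a=[R_a,\Lambda+q]$ and invariance we obtain
\[
\p\Omega=-\frac{\bigl(E\,\big|\,[R_a(\lambda),R_b(\mu)]\bigr)}{\lambda-\mu}.
\]
The coefficient of $\lambda^2$ in $[\cL,R_a]=0$ gives $[E,R_{a,1}]=0$, and likewise for
$b$. Hence the numerator is a power series in $\lambda^{-1},\mu^{-1}$. It vanishes at
$\mu=\lambda$, because $[R_a,R_b]=0$ by Lemma~\ref{rigid}. So it is divisible by
$\mu^{-1}-\lambda^{-1}=(\lambda-\mu)/\lambda\mu$, as required.

Clearly $\Omega_{a,k;b,\ell}=\Omega_{b,\ell;a,k}$. Identity \eqref{abstract}, whose proof
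did not involve $\tau$, shows for $N=3$ that $D_{c,m}\Omega_{a,k;b,\ell}$ is symmetric in
its three pairs of indices. The Poincar\'e lemma, applied twice, gives $\log\tau$. \qed

\section{Proof of Theorem \ref{topo}}\label{s-topo}

Let $Y_a$ be the part of $R_a$ that is linear in $q,q_x,\dots$. It satisfies
\begin{equation}\label{linear}
\p Y_a+[\Lambda,Y_a]+[q,\Lambda_{m_a}]=0 .
\end{equation}
Pairing with $\Lambda_{m_b}$ gives $\p(Y_a|\Lambda_{m_b})=0$, so
\begin{equation}\label{orth}
(Y_a|\Lambda_{m_b})=0 .
\end{equation}

\subsection{Initial value of the topological solution}

\begin{lemma}\label{initial}
The solution corresponding to $Z$ satisfies $q=\frac x\kappa E$ on the line where
$t^1_0=x$ and all other times vanish.
\end{lemma}

\begin{proof}
Setting $\lambda=0$ in $[\Lambda,\Lambda_{m_a}]=0$ and in \eqref{KL} gives $[I_+,L_a]=0$
and $(K_a|L_b)=m_a\eta_{ab}$. So the functionals $(\,\cdot\,|L_a)$ are independent on
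$\fb$ and vanish on $[I_+,\fn]$. As $\dim\V=n$, the $u_a=(q|L_a)$ are coordinates on
$\V$, of extended degrees $m_a+1$. The vector $E=K_1$ lies in $\V$ and has coordinates
$\delta_{an}$.

Put $r_a=\Omega_{a,0;1,0}$. Since $R_1(\mu)=\mu E+O(1)$, formula \eqref{Omega} shows that
$r_a$ is the coefficient of $\lambda^{-1}$ in $(E|R_a)$. It is homogeneous of extended
degree $m_a+1$. Pair the identity $\Lambda=h\lambda E+[\rho^\vee,\Lambda]$ with $Y_a$ and
use \eqref{orth} and \eqref{linear}:
\[
h\lambda\,(E|Y_a)=-(\rho^\vee|[\Lambda,Y_a])
=\p(\rho^\vee|Y_a)-(q|[\rho^\vee,\Lambda_{m_a}]).
\]
The coefficient of $\lambda^0$ shows that the linear part of $r_a$ is
$-\frac{m_a}hu_a$ plus a total derivative. By homogeneity,
\begin{equation}\label{miura}
r_a=-\frac{m_a}h\,u_a+P_a,
\end{equation}
where $P_a$ is a differential polynomial in $u_1,\dots,u_{a-1}$ with no constant term.

Divide \eqref{string} by $Z$ and differentiate in $t^a_0$. On the line in question this
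gives $c_{1,0}c_{a,0}\,r_a=\delta_{an}x$. Here $c_{1,0}=-1$ and
$c_{n,0}=\kappa h/m_n$. Solving \eqref{miura} successively, we find
$u_1=\dots=u_{n-1}=0$ and $u_n=x/\kappa$.
\end{proof}

\subsection{Topological ODE}

Restrict to $q=uE$, so that $\cL=\p+I_++(\lambda+u)E$. As in
\cite[Section~4.2]{BDY}, we use the fact that $\lambda$ and $u$ enter only through their
sum; for the KdV hierarchy this is the Galilean symmetry, cf.\ \cite{XY}.

The derivation $\delta=\p/\p\lambda-\p/\p u$ of $\C[u,u_x,\dots]((\lambda^{-1}))$
commutes with $\ad_\cL$. Hence $\delta R_a$ is a resolvent, and its constant term
$K_a-\p Y_a/\p u$ lies in $\Ker\ad_\Lambda$. By \eqref{KL} and \eqref{orth}, this
constant term pairs with $\Lambda_{m_b}$ to give $m_a\eta_{ab}$. By \eqref{basis} it
equals $\frac{m_a}{h\lambda}\Lambda_{m_a}$. Lemma~\ref{rigid}, with $\V=\C E$, now gives
\[
\delta R_a=\frac{m_a}{h\lambda}R_a .
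\]
Equivalently, $M=\lambda^{-m_a/h}R_a$ satisfies $\p M/\p\lambda=\p M/\p u$. By
Lemma~\ref{initial} we must substitute $u=x/\kappa$. Then $u_x$ is constant, so
\[
\frac{\p M}{\p\lambda}=\frac{\p M}{\p u}=\kappa\,\p_xM=\kappa\,[M,\Lambda+uE].
\]
Setting $x=0$ proves Theorem~\ref{topo}. \qed

\end{document}
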